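# An upper bound for the transition between nonhyperbolic and hyperbolic regimes in the Hénon–Heiles system

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the Hénon–Heiles system has a hyperbolic regime. The energy at which its last KAM islands disappear has been estimated numerically, for instance from the fluctuations of the basin entropy, and the estimates have risen as smaller islands have been found. Here we show that the set of all bounded orbits is uniformly hyperbolic for every energy $E\ge 14/3$. In this range there are no KAM islands of any size and the bounded orbits undergo no bifurcations. The survival probability decays exponentially, and the basin entropy is bounded by a positive power of the box size. The theorem also holds for the monkey saddle potential. The proof uses no computer assistance.

## 1 Introduction

The unpredictability of an open Hamiltonian system is governed by the orbits that never leave the scattering region. If they form a hyperbolic set, almost every particle escapes, and does so exponentially fast. If they include KAM tori, a set of positive measure can remain trapped forever. Deciding which situation occurs at a given energy is a basic problem of chaotic scattering.

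For the Hénon–Heiles system [1], whose exits open at $E=1/6$, the problem has a long history. The disappearance of the islands was first placed at $E\approx0.2113$ [2]. Nieto, Zotos, Seoane and Sanjuán [3] proposed detecting the transition through the fluctuations of the basin entropy [4], and obtained $E\approx 0.2309$. Barrio and Wilczak [5] then gave computer-assisted proofs of stable islands inside the range regarded as hyperbolic. Nieto, Seoane and Sanjuán [6] found an islet that survives until $E\approx0.26194$. They reported a last bifurcation at $E\approx 0.26216$ and conjectured that the islands end not far above it.

Each island gives a lower bound for the transition energy. No search of finite resolution can give an upper bound, because a smaller island may always have been missed.

On the rigorous side, Rod [7] described topologically the bounded orbits of the monkey saddle, which is the high-energy limit of the system. Churchill, Pecelli and Rod studied the hyperbolicity of particular periodic orbits and the orbits connecting them, and gave criteria for hyperbolic structures [8,9]. Arioli and Zgliczyński [10] proved the existence of infinitely many hyperbolic periodic orbits near $E=1/6$. None of this excludes islands elsewhere in the energy surface. To our knowledge, hyperbolicity of the whole trapped set had not been proved at any energy.

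In this work we prove it for all $E\ge14/3$. The high-energy limit is not a billiard and contains no small parameter, so the argument cannot be perturbative. It relies on coordinates in which the variational equations preserve a quadrant inside each exit channel.

Section 2 recalls the tools. In Sec. 3 we state the theorem and locate the trapped orbits. In Sec. 4 we prove their hyperbolicity and derive the consequences for unpredictability. Section 5 contains the conclusions.

## 2 Unpredictability measures: basin entropy and hyperbolicity

Divide a region of initial conditions into $N_b$ boxes. Let $\pi_{ij}$ be the fraction of the trajectories launched in box $i$ that have destination $j$. The basin entropy [4] is
$$S_b=-\frac1{N_b}\sum_{i,j}\pi_{ij}\log\pi_{ij}.$$
Here the destinations are three exits and permanent trapping. Each box therefore adds at most $\log4$ to the sum, and adds nothing if it lies in one basin.

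A compact invariant set without equilibria is *uniformly hyperbolic* if, along it, the tangent spaces of the energy surface split invariantly into the flow direction, a uniformly contracted direction and a uniformly expanded direction. We use four standard facts [11–14].

**(F1)** Suppose that the derivative of a return map on a compact invariant set is, in continuous coordinates $(X,P)$ and up to sign, a matrix with positive entries and determinant 1. Then the set is uniformly hyperbolic. This is the cone criterion for the cones $XP\ge0$ and $XP\le 0$.

**(F2)** Let $K$ be a locally maximal hyperbolic set and $\mathcal U$ a small neighborhood of it. For every $C^1$-close flow, the maximal invariant set in $\mathcal U$ is orbit equivalent to $K$.

**(F3)** Let a hyperbolic set $K$ be the maximal invariant set of a compact region and lie in its interior. Its chain recurrent part consists of finitely many basic sets, say $m$, without cycles. Given neighborhoods of them, any orbit segment in the region consists, apart from a bounded total time, of at most $m$ pieces, each lying in one of these neighborhoods.

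**(F4)** If a basic set of a $C^2$ flow is not an attractor, the volume of the points that stay in a small neighborhood of it during a time $t$ decays exponentially in $t$ [14].

## 3 Trapped orbits of the Hénon–Heiles system

Interchanging the two coordinates of [3], we write the Hamiltonian as
$$\mathcal H=\tfrac12(\dot x^2+\dot y^2)+\tfrac12(x^2+y^2)+xy^2-\tfrac13x^3 .$$
Let $K_E$ be the set of points of energy $E$ whose orbits are bounded in both directions of time.

**Theorem.** *For every $E\ge14/3$, the set $K_E$ is compact and uniformly hyperbolic. The same is true for the monkey saddle potential $xy^2-x^3/3$ at every positive energy.*

### 3.1 Scaling and symmetry

Define $R>0$ by $E=R^2/2+R^3/3$. We measure lengths in units of $R$ and times in units of $R^{-1/2}$, and put $\varepsilon=1/R$. With $p=\dot x$ and $q=\dot y$, the equations of motion and the energy relation become
$$\dot p=f:=x^2-\varepsilon x-y^2,\qquad \dot q=-by,\qquad b:=2x+\varepsilon, \tag{1}$$
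$$p^2+n=h(x):=\tfrac23+\varepsilon-\varepsilon x^2+\tfrac23x^3,\qquad n:=q^2+by^2. \tag{2}$$
The range $E\ge14/3$ corresponds to $0<\varepsilon\le1/2$, and $\varepsilon=0$ is the monkey saddle. **From now on $0\le\varepsilon\le1/2$**, and $K$ denotes the trapped set. All decimals in the proofs are exact numbers.

The set $K$ is invariant under time reversal and under the symmetries of an equilateral triangle. Hence it suffices to study its part $K_\Sigma$ over the sector $\Sigma=\{|y|\le\sqrt3\,x\}$. We call the half-line $y=0$ the *axis* of $\Sigma$, and its two edges the *walls*.

The axis and the walls lie on invariant lines. Motion along these lines is unbounded, since $h>0$ for $x>-1$ and $h$ has a simple zero at $-1$. Trapped orbits therefore cross these lines transversally.

On the upper wall let $r=2x$ be the radius, $w$ the radial velocity and $v$ the counterclockwise velocity. Then $r\le1$ and
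$$p=\frac{w-\sqrt3v}2,\qquad q=\frac{\sqrt3w+v}2,\qquad W:=v^2+w^2=\tfrac23+\varepsilon-\varepsilon r^2-\tfrac23r^3. \tag{3}$$
If one of the four velocities $(\pm v,\pm w)$ gives a trapped orbit, then all four do.

### 3.2 Location of the trapped orbits

**Lemma 1.** *The set $K$ is compact. On $K_\Sigma$ we have $x<1.025$, $h\le1.385-0.05\varepsilon$ and $y^2\le3/4$.*

*Proof.* For $x\ge1.025$, Eq. (2) gives
$$bf\ge b(x^2-\varepsilon x)-h=\tfrac43x^3-\varepsilon^2x-\tfrac23-\varepsilon\ge\tfrac43x^3-\tfrac14x-\tfrac76>0 .$$
A point with $x\ge 1.025$ thus escapes through this exit, forward in time if $p\ge0$ and backward if $p\le0$. By symmetry, $K$ is the maximal invariant set over a closed triangle, so it is compact.

The maximum of $h$ on $[0,1.025]$ is at an endpoint, which gives the second bound. For $x\le1/2$ we have $y^2\le3x^2\le3/4$. On $[1/2,1.025]$ the function $3b/4-h$ is concave, zero at the left end and positive at the right end. Hence $y^2\le h/b\le3/4$ there too. ∎

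Next we bound the velocity at the walls. Put $\gamma=\frac14+\frac\varepsilon2$ and
$$\Psi(x)=0.454+\varepsilon+0.73\varepsilon^2+\tfrac14(1+3\varepsilon)x-\tfrac12x^2 .$$

**Lemma 2.** *At every point of $K$ on the upper wall, including the origin,*
$$\sqrt2\left[\sqrt3\left(\gamma+\tfrac54x\right)|v|+\left(\gamma+\tfrac14x\right)|w|\right]\le\Psi(x). \tag{4}$$

*Proof.* Let $Z=x^2+2\gamma x-y^2/4$. By (1) and (2),
$$\ddot Z-2Z=\tfrac52p^2+\tfrac53x^3-\tfrac{3+\varepsilon}2x^2-(\varepsilon+\tfrac12)(\varepsilon+2)x-\tfrac13-\tfrac\varepsilon2 .$$
The variable $y$ has dropped out. A related elimination reduces the system to a fourth-order equation in [15]. Set
$$\kappa=\tfrac54+\tfrac73\varepsilon+\tfrac79\varepsilon^2,\qquad x_0=\tfrac12+\tfrac\varepsilon3,\qquad x_1=\tfrac1{10}+\tfrac{11}{30}\varepsilon .$$
Then
$$\ddot Z-2Z+\kappa x=\tfrac52p^2+\tfrac53(x-x_0)^2(x+x_1)-\tfrac53x_0^2x_1-\tfrac13-\tfrac\varepsilon2 .$$
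Let $F=\sqrt2\,\dot Z+2Z-\kappa x$. Since $\frac52p^2-\kappa p/\sqrt2\ge-\kappa^2/20$, for $x\ge0$ we get
$$\dot F\ge\sqrt2\,(F-F_0), \tag{5}$$
where
$$\begin{aligned}F_0&=\tfrac13+\tfrac\varepsilon2+\tfrac{\kappa^2}{20}+\tfrac53x_0^2x_1\\&=\tfrac{29}{64}+\varepsilon+\tfrac{71}{120}\varepsilon^2+\tfrac{101}{405}\varepsilon^3+\tfrac{49}{1620}\varepsilon^4\le0.454+\varepsilon+0.73\varepsilon^2 .\end{aligned}$$

On the upper wall,
$$\dot Z=(\gamma+\tfrac14x)w-\sqrt3(\gamma+\tfrac54x)v,\qquad 2Z=\tfrac12x^2+(1+2\varepsilon)x. \tag{6}$$
Consider a point where $F$ attains its maximum on $K_\Sigma$. If it lies on a wall, its velocity points into $\Sigma$, because otherwise a reflection would increase $F$. The same holds at the origin, where $\dot Z=2\gamma p$ and a rotation would increase $F$.

The orbit of this point therefore stays in $\Sigma$ for a short time, so $\dot F\le0$ there. By (5), $F\le F_0$ on all of $K_\Sigma$. Now apply this to the four velocities $(\pm v,\pm w)$, using (6) and $\kappa-1-2\varepsilon\le(1+3\varepsilon)/4$. ∎

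This bound keeps the trapped orbits away from the center.

**Lemma 3.** *On $K_\Sigma$ we have $x\ge0.34$. On the walls we have $r\ge4/5$.*

*Proof.* Let $\mu=(1-2\varepsilon)/4$ and $\zeta=x-\mu y^2/2$. In $\Sigma$ we have $\zeta\ge x-\frac32\mu x^2$, with equality on the walls. The right side increases on $[0,1.025]$. Both assertions follow if we show that $\zeta\ge\frac25-\frac6{25}\mu$ on $K_\Sigma$.

Suppose not, and take a point where $\zeta$ is minimal. At this point $x<2/5$.

*Interior minimum.* Here $\dot\zeta=0$, so $p=\mu yq$ and $p^2\le\mu^2y^2h$. By (1) and (2),
$$\ddot\zeta=x^2-\varepsilon x-\mu h-(1-2\mu b)y^2+\mu p^2\le(x^2-\varepsilon x-\mu h)-(1-2\mu b-\mu^3h)y^2 .$$
For $0<x<2/5$ we have $h\ge2/3$ and $x^2-\varepsilon x<\frac4{25}(1-2\varepsilon)\le\mu h$. Also $2\mu b+\mu^3h<1$. Hence $\ddot\zeta<0$, which is impossible at a minimum.

*Minimum on a wall.* We may assume that it is the upper wall. Put $u=\sqrt3|v|$ and $s=\mu x\le0.1$. For a velocity pointing into $\Sigma$ we have $2\dot\zeta=(1-3s)w+(1+s)u$. This must be nonnegative for both signs of $w$, so
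$$(1-3s)|w|\le(1+s)u. \tag{7}$$
If the point is the origin, we can arrange (7) by a symmetry, since every line through it makes an angle of at least $30^\circ$ with some wall.

On the arc of the ellipse $u^2+3w^2=3W$ defined by (7), both $u$ and $u+|w|$ are smallest when (7) is an equality. Thus
$$u\ge\frac{\sqrt{3W}\,(1-3s)}{2\sqrt{1+3s^2}},\qquad u+|w|\ge\frac{\sqrt{3W}\,(1-s)}{\sqrt{1+3s^2}} .$$
The bracket in (4) equals $(\gamma+x/4)(u+|w|)+xu$. Consequently
$$\sqrt{6W}\left[\gamma+\tfrac34x-s\left(\gamma+\tfrac74x\right)\right]\le1.015\,\Psi(x).$$

We bound the left side from below. First, $s(\gamma+7x/4)\le0.3(1-2\varepsilon)x$. Second, $\sqrt W$ is concave in $x$, and its value at $x=2/5$ is at least $0.65$ times its value at $0$. Third, at $x=0$ we have $\sqrt{6W}=\sqrt{4+6\varepsilon}\ge2+1.29\varepsilon$. It follows that
$$(2+1.29\varepsilon)\left(1-\tfrac78x\right)\left[\gamma+(0.45+0.6\varepsilon)x\right]-1.015\,\Psi(x)\le0 .$$
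This expression is a concave quadratic in $x$. At $x=0$ it is at least $0.039+0.3\varepsilon-0.1\varepsilon^2>0$. At $x=2/5$ it is at least $0.077-0.121\varepsilon^2>0$. It is therefore positive on $[0,2/5]$, a contradiction. ∎

For a wall crossing with $v>0$ we define
$$G=\varepsilon r+r^2,\qquad N=rG,\qquad \Delta=N+\tfrac49w^2-\tfrac13v^2,\qquad c=v/\Delta. \tag{8}$$
The force at the wall is radial and inward, with modulus $G$.

**Lemma 4.** *At every wall crossing of a trapped orbit,*
$$3W\le2N,\qquad \Delta\ge0.6+0.45\varepsilon,\qquad c\le\bar c:=0.4+\varepsilon/3 .$$

*Proof.* Since $r\ge4/5$, we have $2N-3W=4r^3-2+\varepsilon(5r^2-3)>0$.

Divide (4) by $\sqrt6(\gamma+5x/4)$. For $2/5\le x\le1/2$ the coefficient of $|w|$ is at least $\sqrt3/7$, and $|w|\le\sqrt W<0.72$. The resulting right side decreases with $x$, because $\Psi'\le0.225$ and $\Psi\ge0.45$. Therefore
$$v+\tfrac13w^2\le\frac{0.474+1.3\varepsilon+0.73\varepsilon^2}{\sqrt6\,(0.75+0.5\varepsilon)}\le v_1:=0.26+0.55\varepsilon. \tag{9}$$
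In particular $v^2\le0.068+0.44\varepsilon$. Using (3) and $r\ge4/5$,
$$\Delta=\tfrac8{27}+\tfrac49\varepsilon+\tfrac59\varepsilon r^2+\tfrac{19}{27}r^3-\tfrac79v^2\ge0.6+0.45\varepsilon,$$
$$\Delta+\tfrac59w^2=\tfrac23+\varepsilon+\tfrac13r^3-\tfrac43v^2\ge0.746+0.413\varepsilon .$$
Finally,
$$\bar c\,(0.746+0.413\varepsilon)-v_1\ge0.0384-0.137\varepsilon(1-\varepsilon)>0,$$
and $5\bar c/9\le1/3$. Hence $\bar c\Delta\ge v_1-w^2/3\ge v$. ∎

## 4 Hyperbolic case

### 4.1 Variational equations in an exit channel

By Lemma 3, $b\ge0.68$ and $n>0$ on $K_\Sigma$. Let $(\delta x,\delta y,\delta p,\delta q)$ be a variation tangent to the energy surface, and put
$$\theta=\frac{y\,\delta q-q\,\delta y}{n},\qquad X=\delta x+p\theta,\qquad P=\delta p+f\theta. \tag{10}$$
The flow vector has $\theta=-1$ and $X=P=0$. Thus $X$ and $P$ compare neighboring orbits at equal values of $q/y$. This is the classical isoenergetic reduction, with $-q/y$ in the role of time.

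Adding $\theta$ times the flow vector turns the variation into $(X,\psi y,P,\psi q)$. Conservation of energy gives $\psi=(fX-pP)/n$. Hence $(X,P)$ are coordinates on the variations modulo the flow direction.

From (1) we obtain
$$\dot n=2py^2,\qquad \frac{d}{dt}(y\,\delta q-q\,\delta y)=-2y^2\delta x,$$
so that $\dot\theta=-2y^2X/n$. Differentiating (10) then yields
$$\dot X=-\frac{2py^2}nX+P,\qquad \dot P=kX+\frac{2py^2}nP, \tag{11}$$
where
$$k=2x-\varepsilon-\frac{4fy^2}n=\frac{(2x-\varepsilon)q^2+(4\varepsilon x-\varepsilon^2+4y^2)y^2}{q^2+by^2}.$$

On $K_\Sigma$ we have
$$0<k\le3-\varepsilon. \tag{12}$$
The lower bound holds because $x\ge0.34>\varepsilon/2$. For the upper bound, note that $2x-\varepsilon\le3-\varepsilon$. It remains to check $4\varepsilon x-\varepsilon^2+4y^2\le(3-\varepsilon)b$, which is equivalent to
$$4y^2\le3+3(2x-1)(1-\varepsilon).$$
For $x\ge1/2$ this follows from Lemma 1. For $x\le1/2$ it follows from $4y^2\le12x^2\le6x$.

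A planar linear system with positive off-diagonal coefficients has a fundamental matrix with positive entries at all later times. By (12), this applies to (11) as long as the orbit stays in one sector.

### 4.2 Passage between channels

When an orbit crosses a wall, we reflect it back into $\Sigma$ together with its variation. This changes the coordinates $(X,P)$. The change does not preserve the quadrant, but the defect can be computed exactly.

**Lemma 5.** *At a crossing of the upper wall with $v>0$, let $c$ be given by (8). The linear map that takes $(X-cyP,\,P)$ before the reflection to $(X+cyP,\,P)$ after it has determinant 1. Up to a common sign, its entries are nonnegative.*

*Proof.* Adding a multiple of the flow vector, we can make the radial component of the velocity variation vanish. Let $\sigma$ and $\nu$ be the tangential components of the variations of position and velocity. By conservation of energy, the radial displacement is $-v\nu/G$. Thus
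$$\delta x=-\tfrac{\sqrt3}2\sigma-\frac{v\nu}{2G},\qquad \delta y=\tfrac12\sigma-\frac{\sqrt3v\nu}{2G},\qquad \delta p=-\tfrac{\sqrt3}2\nu,\qquad \delta q=\tfrac12\nu .$$
On the wall $f=-G/2$ and $n=q^2+3N/4$. Substitution in (10) gives $-n\,(X,P)^T=M(v)\,(\sigma,\nu)^T$, where
$$M(v)=\begin{pmatrix}qw+\frac{3\sqrt3}8N&\ \frac{qv^2}G+\frac r8(6v-\sqrt3w)\\[4pt]-\frac14Gq&\ \frac{\sqrt3}2\left(N+q^2+\frac12qv\right)\end{pmatrix}.$$
Here $q=(\sqrt3w+v)/2$, and $\det M(v)=n^2$.

The reflection changes the signs of $v$, $\sigma$ and $\nu$. Let $n_\pm$ be the values of $n$ for $\pm v$. The new $(X,P)$ is obtained from the old one by the following matrix, of determinant 1:
$$-\frac{M(-v)\operatorname{adj}M(v)}{n_+n_-}=-\frac1{n_+n_-}\begin{pmatrix}A&-B\\C&D\end{pmatrix}.$$
Multiplying out gives $A=(\Theta+\Lambda)/16$ and $D=(\Theta-\Lambda)/16$, with
$$\Theta=9(N+w^2)^2+3Nv^2-v^4,\qquad \Lambda=\sqrt3\,vw\,(N+6w^2-2v^2),$$
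and
$$B=\tfrac18\,yv\,(9N+14w^2+6v^2),\qquad C=\tfrac{\sqrt3}{16}\,Gv\,(2N+v^2-3w^2).$$

By Lemma 4, $v^2+w^2\le2N/3$. This implies $C\ge0$. It also implies $\sqrt3\,v|w|\le N$, whence $|\Lambda|\le6N(N+w^2)\le\Theta$ and $A,D\ge0$.

Put $\tau=cy$. In the variables of the lemma, the matrix is $-1/(n_+n_-)$ times
$$\begin{pmatrix}A+\tau C&\ (A+D)\tau-B+\tau^2C\\C&\ D+\tau C\end{pmatrix}.$$
It remains to show that $(A+D)\tau\ge B$. Since $c=v/\Delta$, this follows from the identity
$$\Theta-\Delta\,(9N+14w^2+6v^2)=\tfrac{25}9w^4+2v^2w^2+v^4\ge0. \qquad ∎$$

The next lemma shows that the defect is compensated during the flight between the axis and the wall.

**Lemma 6.** *Consider an arc of a trapped orbit that goes from the axis to the upper wall within $0\le y\le\sqrt3x$. Let $c$ be the constant (8) of its endpoint. Along the whole arc,*
$$\Gamma:=cq+\frac{4cpy^3}n+kc^2y^2<1 .$$

*Proof.* The angular momentum $L=xq-yp$ satisfies
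$$\dot L=-y(3x^2-y^2)\le0. \tag{13}$$
At the endpoint $L=rv=rc\Delta$. Thus $py\le xq-rc\Delta$ on the arc, where $r$ and $\Delta$ refer to the endpoint. Hence
$$\Gamma\le cq\left(1+\frac{4xy^2}n\right)+c^2y^2\left(k-\frac{4r\Delta}n\right). \tag{14}$$

For the first term, use $n\ge2\sqrt b\,|q|y$ and then the Cauchy–Schwarz inequality:
$$q\left(1+\frac{4xy^2}n\right)\le|q|+\frac{2xy}{\sqrt b}\le\sqrt{n\left(1+\frac{4x^2}{b^2}\right)} .$$
By Lemma 1, $n\le h\le1.385-0.05\varepsilon$ and $b\le2.55$. Therefore $4x^2/b^2=(1-\varepsilon/b)^2\le1-0.7\varepsilon$, and the radicand is at most $2.77-1.05\varepsilon$. Since $\sqrt z\le(z+2.25)/3$, the root is at most $1.674-0.35\varepsilon$.

For the second term, Lemmas 3 and 4 give
$$\frac{4r\Delta}n\ge\frac{1.92+1.44\varepsilon}{1.385-0.05\varepsilon}\ge1.38+1.08\varepsilon .$$
We also have (12), $y^2\le3/4$ and $c^2\le\bar c^2\le0.16+0.323\varepsilon$. Inserting these bounds in (14),
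$$\begin{aligned}\Gamma&\le\left(0.4+\tfrac\varepsilon3\right)(1.674-0.35\varepsilon)+\tfrac34(0.16+0.323\varepsilon)(1.62-2.08\varepsilon)\\&\le0.864+0.561\varepsilon-0.62\varepsilon^2<0.991. \qquad ∎\end{aligned}$$

### 4.3 Proof of the theorem

We take as Poincaré section the points over the axes of the three sectors. The set $K$ avoids the origin and crosses this section transversally.

Since $\ddot y=-by$ with $b\ge0.68$, a trapped orbit that leaves an axis or a wall reaches an axis or a wall within a time $\pi/\sqrt{0.68}$. After a reflection at the upper wall $L<0$. By (13) it stays negative until the axis is reached, so no second reflection can occur before then. The return time is thus bounded, and each return contains at most one wall crossing.

We claim that the derivative of the return map in the coordinates $(X,P)$ has positive entries, up to a common sign. Its determinant is 1, by Lemma 5 and because (11) is traceless.

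If no wall is crossed, the claim follows from (11) and (12). Otherwise we may assume that the upper wall is crossed, and we split the return into three steps.

1. *From the axis to the wall.* Put $U=X-cyP$. By (11),
$$\dot U=-\left(\frac{2py^2}n+cky\right)U+(1-\Gamma)P,\qquad \dot P=kU+\left(\frac{2py^2}n+cky\right)P .$$
The off-diagonal coefficients are positive by (12) and Lemma 6. Hence this step has a positive matrix in the variables $(U,P)$.

2. *At the wall.* By Lemma 5, the map from $(U,P)$ to $(\tilde U,P)$, with $\tilde U=X+cyP$, is invertible and nonnegative up to sign.

3. *From the wall to the axis.* The system for $(\tilde U,P)$ has off-diagonal coefficients $k$ and $1+cq+4cpy^3/n-kc^2y^2$. The latter is $1-\Gamma$ for the time-reversed arc. That arc is trapped and reaches the wall with velocity $(v,-w)$, so it has the same constant $c$. By Lemma 6, this step also has a positive matrix.

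On the axis $U=\tilde U=X$. The product of the three matrices is positive up to sign, which proves the claim. By (F1) and the boundedness of the return time, $K$ is uniformly hyperbolic. ∎

### 4.4 Consequences for the unpredictability

In the scaled variables, let $\Omega\subset\Omega'$ be the parts of the energy surface over the two symmetric triangles that have a side on $x=1.025$ and on $x=1.1$, respectively. Both are compact.

**Corollary.** *Let $E\ge14/3$. There are positive constants $C_0$, $a$ and $\alpha$, depending on $E$, such that the following hold.*

*(a) Every periodic orbit is hyperbolic, and there are no KAM tori.*

*(b) The Liouville volume of the points that remain in $\Omega'$ during $[0,t]$ is at most $C_0e^{-at}$. In particular, almost every orbit escapes.*

*(c) If $\Omega$ is divided into boxes of diameter at most $\delta$ and volume comparable to $\delta^3$, then $S_b=O(\delta^\alpha)$ as $\delta\to0$, for any number of trajectories per box.*

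*(d) The flow on $K_E$ is orbit equivalent to the flow on the trapped set of the monkey saddle. Hence the trapped set has no bifurcations for $E\ge14/3$.*

*Proof.* (a) Periodic orbits and invariant tori are contained in $K$. A quasiperiodic flow on a torus is not expansive, so it cannot be part of a hyperbolic set.

(b) By Lemma 1, $K$ is the maximal invariant set of $\Omega'$ and lies in its interior. None of its basic sets is an attractor. Indeed, conservation of volume would make an attractor open as well as compact, whereas the energy surface is connected and noncompact.

By (F3), an orbit that stays in $\Omega'$ during $[0,t]$ stays near one basic set during an interval of length at least $t/m-O(1)$. We may take this interval to start at an integer time. Summing (F4) over the starting times and the basic sets, and using conservation of volume, gives a bound $O((t+1)e^{-a't})$ with $a'>0$. This proves (b).

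(c) Let $\lambda$ be a Lipschitz constant of the vector field near $\Omega'$, and put $t_\delta=\lambda^{-1}\log(0.05/\delta)$. Suppose that one point of a box leaves $\Omega'$ before time $t_\delta$, say through $x=1.1$. By Gronwall's inequality, all points of the box have $x>1.025$ at that moment. They have crossed $x=1.025$ with $p\ge0$, so by the proof of Lemma 1 they all escape through the same exit.

Every box that contributes to $S_b$ therefore consists of points that remain in $\Omega'$ until $t_\delta$. By (b), the fraction of such boxes is $O(\delta^{a/\lambda})$, and we can take $\alpha=a/\lambda$.

(d) The scaled energy surfaces are regular and depend smoothly on $\varepsilon\in[0,1/2]$. The bounds of Lemma 1 are uniform in $\varepsilon$. By compactness, any neighborhood of the trapped set at $\varepsilon$ contains the whole trapped set at all nearby parameters. By (F2), the orbit equivalence class is locally constant, and hence constant on $[0,1/2]$. ∎

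## 5 Conclusions

We have proved that the Hénon–Heiles system is hyperbolic at all energies $E\ge14/3$. The appearance of ever smaller islands at ever higher energies, seen in [2,3,5,6], must therefore stop. The transition that Ref. [3] set out to measure occurs at a finite energy, and above our bound the absence of islands no longer depends on the resolution of a computation.

The bound is far from the value near $0.262$ suggested by [6], and the energies in between remain open. We have not proved that the basin entropy is monotone in the energy. Our estimate for it also concerns the full energy surface, and not the planar slices used in [3].

The identities (11) and the wall matrix of Lemma 5 hold at every energy, wherever their denominators do not vanish. The restriction on $E$ comes from the inequalities applied to them. A sharper localization of the trapped set, perhaps computer assisted, is a natural way to lower the threshold.
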